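\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\NF}{\operatorname{NF}}

\begin{document}

\title{\textbf{Monomial bases and quadratic presentations\\ of skein algebras in every genus}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Kauffman bracket skein algebra of every compact oriented surface, closed surfaces included, has a finite quadratic Gr\"obner--Shirshov basis over $\mathbb{Z}[q^{\pm\frac12}]$. We also give an explicit monomial basis in a smallest possible generating set, which for the closed surface of genus $g$ consists of $4^g-1$ curves.
\end{abstract}

\section{Introduction}

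Let $R=\mathbb{Z}[q^{\pm\frac12}]$, and let $\Sigma=\Sigma_{g,n}$ be a compact connected oriented surface of genus $g$ with $n$ boundary components. The {\it Kauffman bracket skein algebra} $\mathcal{S}(\Sigma)$ is spanned over $R$ by the framed links in $\Sigma\times[0,1]$, subject to two relations. A crossing equals $q^{\frac12}$ times its positive smoothing plus $q^{-\frac12}$ times its negative smoothing, and a trivial loop equals $-q-q^{-1}$. Links are multiplied by stacking. The {\it multicurves}, that is, the diagrams without crossings or trivial loops, form a basis \cite{Pr99}. Our presentations and bases pass to any other coefficient ring by base change.

The structure of $\mathcal{S}(\Sigma)$ is the subject of \cite[Problem 1.92 (J)]{Ki97}. Bullock \cite{Bu99} found $2^\rho-1$ generators, where $\rho$ is the rank of $H_1(\Sigma)$. An argument of Przytycki and Sikora \cite{PS00} shows that fewer do not suffice. Presentations for small surfaces appear in \cite{BP00,Ch25,CL}, and \cite{Ch24} bounds the degrees of the relations when $q+q^{-1}$ is invertible.

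Chen \cite{Ch26} recently treated genus $2$. For $\Sigma_{2,1}$ he obtained a presentation in which each relation rewrites a product of two generators, together with a basis of monomials in the generators. For $\Sigma_{2,0}$ he obtained a presentation, but no basis. Over a field of rational functions, Arthamonov \cite{Ar} had found a monomial basis for the genus two double affine Hecke algebra, which specializes to the skein algebra of $\Sigma_{2,0}$ \cite{CS21}.

Kim, L\^e and Yu \cite{KLY} then gave an algorithm producing a finite presentation for any surface. For punctured surfaces their method also yields monomial bases, in a generating set that can be larger than Bullock's ($87$ curves against $63$ for $\Sigma_{3,1}$). For a closed surface they add relations to the presentation of a punctured one, and this does not give a normal form. Quadratic presentations are known for the larger stated skein algebras of surfaces with boundary \cite{Ko}.

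In this paper we extend both features of Chen's result for $\Sigma_{2,1}$ to all surfaces. The main case is that of closed surfaces, where to our knowledge no monomial basis was known for $g\ge3$, and none over $R$ for $g=2$.

\medskip

Suppose $\chi(\Sigma)<0$. Choose a pants decomposition whose dual graph is a tree with $g$ loops attached. Identify the edge set $E$ of this graph with the set of interior pants curves, and let $\mathcal{P}$ consist of $E$ and the boundary curves. Number the vertices so that each vertex $i>1$ is joined to an earlier one by an edge $\pi_i$. Let $E_i$ be the set of edges at $i$, and fix any linear order on the subsets of $E_i$.

Say that two subsets of $E_i$ {\it clash} in either of the following cases:
\begin{itemize}
\item both have three elements;
\item one is a singleton $\{e\}$, and the other either has three elements or is nonempty and does not contain $e$.
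\end{itemize}
A {\it support} is a nonempty connected set $S$ of edges. Put $S_i=S\cap E_i$, and order the supports lexicographically by $(S_1,S_2,\ldots)$. Write $S\preceq S'$ if
$$S\le S',\qquad S_i,S_i'\text{ clash for no }i,\qquad S_i\le S_i'\text{ whenever }\pi_i\in S\cap S'.$$

For each support $S$ choose a simple closed curve $t_S$ whose geometric intersection number is $1$ with each loop in $S$, $2$ with each other edge in $S$, and $0$ with the remaining edges. For $\epsilon\subseteq S$, obtain $t_{S,\epsilon}$ from $t_S$ by a right twist along each loop in $\epsilon$ and a right half twist along each other edge in $\epsilon$. Let
$$\mathcal{G}=\mathcal{P}\cup\{t_{S,\epsilon}\}.$$
Order $\mathcal{P}$ linearly. Define $\preceq$ on $\mathcal{G}$ to hold in exactly the following cases, where $c,c'\in\mathcal{P}$:
$$c\preceq c'\ \text{ if }c\le c';\qquad c\preceq t_{S,\epsilon};\qquad
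t_{S,\epsilon}\preceq t_{S',\epsilon'}\ \text{ if }S\preceq S'\text{ and }\epsilon'\cap S=\emptyset.$$
Call a monomial $\alpha_1\cdots\alpha_r$ in $\mathcal{G}$ {\it standard} if $\alpha_a\preceq\alpha_b$ for all $a<b$.

\begin{thm}\label{thm:presentation}
Let $\chi(\Sigma)<0$. The standard monomials form an $R$-basis of $\mathcal{S}(\Sigma)$. If $\NF$ denotes expansion in this basis, then $\mathcal{S}(\Sigma)$ is presented by the generators $\mathcal{G}$ and the relations
\begin{equation}\label{eq:relations}
\alpha\beta=\NF(\alpha\beta),\qquad \alpha,\beta\in\mathcal{G},\ \ \alpha\not\preceq\beta.
\end{equation}
\end{thm}

If multicurves are allowed as generators, then it is enough to rewrite adjacent letters, in any order.

\begin{thm}\label{thm:groebner}
For every $\Sigma$, the algebra $\mathcal{S}(\Sigma)$ is presented by a finite set $\mathcal{H}$ of multicurves and relations $\alpha\beta=f_{\alpha\beta}$, for certain pairs $\alpha,\beta\in\mathcal{H}$, which form a Gr\"obner--Shirshov basis. That is, each word in $f_{\alpha\beta}$ is smaller than $\alpha\beta$ in a well-order compatible with multiplication, and the words containing no left-hand side form an $R$-basis of $\mathcal{S}(\Sigma)$.
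\end{thm}

We next pass to $2^\rho-1$ generators. Take a disk with five disjoint boundary intervals $0,1,2,3,4$ in cyclic order, and let $[ij]$ denote a chord from $i$ to $j$. Gluing $1$ to $3$ and $2$ to $4$ gives a one-holed torus, the {\it torus block}, with {\it gate} $0$. It contains three curves and three arcs, each a union of disjoint chords:
\begin{gather*}
x=[13],\qquad y=[24],\qquad z=[12][34],\\
X=[01][03],\qquad Y=[02][04],\qquad Z=[01][23][04].
\end{gather*}
Omitting the intervals $2,4$ gives the {\it annular block}, which contains only $x$ and $X$. A {\it block monomial} is a word
\begin{equation}\label{eq:block}
x^ay^bz^lZ^\delta X^rY^s,\qquad a,b,l,r,s\ge0,\quad\delta\in\{0,1\},
\end{equation}
or a word $x^aX^r$ in the annular case. Call (\ref{eq:block}) {\it full} if $l\ge1$ and $\delta=1$, or if $l\ge2$ and $r,s\ge1$.

For $n\ge1$, build $\Sigma_{g,n}$ by attaching $g$ torus blocks and $n-1$ annular blocks to a disk $D$. They are attached along their gates $e_1,\ldots,e_m$, in cyclic order, where $m=g+n-1$. The {\it short} curves are the copies $x_i,y_i,z_i$ of $x,y,z$ in the blocks. A {\it long} curve is specified by a set $U\subseteq\{1,\ldots,m\}$ with $\#U\ge2$, and by one of the arcs $X,Y,Z$ in each block belonging to $U$. These arcs are joined cyclically by disjoint chords of $D$. There are $2^\rho-1$ short and long curves, one for each nonempty set of $1$-handles.

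For a monomial $u$ in these curves, let $p_i(u)$ be the word formed by the pieces of its factors in block $i$. Call $u$ {\it normal} if it consists of short curves, arranged block by block, followed by long curves with sets $U_1,U_2,\ldots$, such that each $p_i(u)$ is a block monomial and
\begin{equation}\label{eq:normal}
\min U_a\le\min U_{a+1},\qquad \max U_a\le\text{the second smallest element of }U_{a+1}.
\end{equation}
Put $j_i=\#\{a\colon i\in U_a\}$ and $k_i=\#\{a\colon\min U_a\le i<\max U_a\}$.

\begin{thm}\label{thm:basis-1}
For $n\ge1$, the normal monomials form an $R$-basis of $\mathcal{S}(\Sigma_{g,n})$.
\end{thm}

\begin{thm}\label{thm:basis-2}
For $g\ge2$, an $R$-basis of $\mathcal{S}(\Sigma_{g,0})$ is given by the normal monomials $u$ of $\Sigma_{g,1}\subset\Sigma_{g,0}$ that satisfy both of the following conditions.
\begin{enumerate}
\item[\rm(a)] The word $p_1(u)$ has one of the forms
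$$x^ay^bz^\delta,\qquad x^ay^bZ^\delta Y^s,\qquad x^aZ^\delta X^rY^s\qquad(\delta\in\{0,1\}).$$
\item[\rm(b)] Some $p_i(u)$ with $i\ge2$ is not full, or, for some $1<i<g$, one of $k_{i-1},j_i,k_i$ is the sum of the other two.
\end{enumerate}
\end{thm}

In genus $2$, for instance, there are $15$ generators. The basis is indexed by the pairs $(p_1,p_2)$ of block monomials with equally many arcs, such that $p_1$ is as in (a) and $p_2$ is not full.

The results have two limitations. First, the coefficients in (\ref{eq:relations}) come from a finite procedure (Remark \ref{rmk:algorithm}), and we do not tabulate them. Second, $\mathcal{G}$ is in general larger than Bullock's set ($25$ curves for $\Sigma_{2,0}$), while (b) is not a condition on pairs of factors. For $g\ge2$, we leave open whether Theorem \ref{thm:presentation} has a version for $\Sigma_{g,0}$ with only $4^g-1$ curves.

Section 2 proves Theorems \ref{thm:presentation} and \ref{thm:groebner}. It filters by intersection numbers with the pants curves, as in \cite{BKL,FKL}. Its combinatorial step is a case of Sullivant's toric fiber product construction \cite{Su07}, which Manon \cite{Ma} applied to semigroups of weighted graphs. Collecting some of the generators at the left during a reduction follows \cite{Ch26}. Section 3 proves Theorem \ref{thm:basis-1} by cutting along arcs. Section 4 combines the two kinds of cutting to prove Theorem \ref{thm:basis-2}.

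\begin{nota}
We write $f\doteq f'$ if $f$ is a unit of $R$ times $f'$. All filtrations are indexed by $\mathbb{N}=\{0,1,\ldots\}$. The {\it symbol} of a monomial is the product of the classes of its factors in the associated graded algebra. We use repeatedly that monomials form a basis whenever their symbols do.
\end{nota}

\section{Quadratic presentations}

\subsection{Fundamentals}

Let $\gamma$ be a multicurve and $e\in E$. Let $k_e$ be their geometric intersection number if $e$ is a loop, and half of it otherwise. It is an integer, because the edges that are not loops separate $\Sigma$. Call $\mathbf{k}=(k_e)\in\mathbb{N}^E$ the {\it type} of $\gamma$, and $\sum_ek_e$ its {\it degree}.

Smoothing crossings does not increase intersection numbers. Hence the degree filters $\mathcal{S}(\Sigma)$, and $G=\gr\mathcal{S}(\Sigma)=\bigoplus_{\mathbf{k}}G_{\mathbf{k}}$ is graded by type. Its degree zero part is the polynomial ring $P$ on $\mathcal{P}$.

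Thicken each $e\in E$ to an annulus. If $k_e>0$, then $\gamma$ in minimal position crosses this annulus in parallel arcs. Let $\theta_e\gamma$ be obtained by reconnecting these arcs one step to the right. Call $\gamma$ {\it pure} if no component is isotopic to a member of $\mathcal{P}$. We use the Dehn--Thurston theorem \cite[\S1.2]{PH92} in the following form.
\begin{quote}
For each $\mathbf{k}\in\mathbb{N}^E$, the pure multicurves of type $\mathbf{k}$ form a single free orbit of $\mathbb{Z}^{\supp\mathbf{k}}$, acting through the $\theta_e$. Every multicurve of type $\mathbf{k}$ is uniquely a pure one together with copies of curves in $\mathcal{P}\setminus\supp\mathbf{k}$.
\end{quote}
We identify a subset of $E$ with its indicator vector, so that $t_{S,\epsilon}=\theta^\epsilon t_S$.

\begin{lem}\label{lem:twist}
Let $\gamma,\gamma'$ be pure multicurves of types $\mathbf{k},\mathbf{k}'$.
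\begin{enumerate}
\item[\rm(i)] The $\theta^\epsilon\gamma$ with $\epsilon\subseteq\supp\mathbf{k}$ form a basis of $G_{\mathbf{k}}$ as a left $P$-module.
\item[\rm(ii)] Suppose that $\gamma$ and $\gamma'$ can be made disjoint outside the annuli, each staying in minimal position with $E$. Then there is a pure multicurve $\gamma''$, whose arcs in the pairs of pants are those of $\gamma$ and $\gamma'$, such that in $G$
$$(\theta^{\mathbf{a}}\gamma)(\theta^{\mathbf{b}}\gamma')\doteq(\theta^{\mathbf{b}}\gamma')(\theta^{\mathbf{a}}\gamma)\doteq\theta^{\mathbf{a}+\mathbf{b}}\gamma''$$
for all $\mathbf{a}\in\mathbb{Z}^{\supp\mathbf{k}}$ and $\mathbf{b}\in\mathbb{Z}^{\supp\mathbf{k}'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $k_e>0$, and resolve the crossings of $e$ with a multicurve of type $\mathbf{k}$. A state using both kinds of smoothing has an arc that turns back in the annulus, so it has lower degree. The other two states show that on $G_{\mathbf{k}}$
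\begin{equation}\label{eq:twist}
\text{left multiplication by }e\ =\ \lambda\theta_e+\lambda^{-1}\theta_e^{-1},
\end{equation}
where $\lambda$ is a power of $q^{\frac12}$. The ring $R[\theta^{\pm1}]$ is free over $R[\lambda\theta+\lambda^{-1}\theta^{-1}]$ with basis $1,\theta$. Now apply the Dehn--Thurston theorem.

(ii) Make all strands transverse to the concentric circles of each annulus. One of the two smoothings of any crossing removes two intersection points with such a circle, and so lowers the degree. Only one state survives in $G$. Its coefficient is a unit, and the state does not depend on which factor lies on top. It has essential arcs in the pairs of pants and spanning arcs in the annuli, so it is pure of type $\mathbf{k}+\mathbf{k}'$.

A family of disjoint spanning arcs with given endpoints is determined by the sum of its angular displacements. The surviving smoothings preserve this sum, and $\theta_e$ increases it by $2\pi$. This gives the dependence on $\mathbf{a}$ and $\mathbf{b}$.
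\end{proof}

Consider a pure multicurve of type $S$, where $S$ is a support, in the pair of pants at a vertex $i$. Suppose there is no loop at $i$. If $S_i=\{e\}$, we see one arc from $e$ to itself. If $S_i=\{e,e'\}$, we see two arcs from $e$ to $e'$. If $\#S_i=3$, we see one arc between each two cuffs. Now suppose the cuffs are $\ell,\ell,e$, with $\ell$ a loop. Then $\{\ell\}$ gives one arc between the copies of $\ell$, the set $\{\ell,e\}$ gives an arc from $e$ to each copy, and $\{e\}$ gives an arc from $e$ to itself.

By induction from the ends of the tree, the multicurve is a single arc on each side of any separating edge in $S$. It is therefore connected, as it also is when $S$ is a single loop. So the curves $t_{S,\epsilon}$ exist.

Arcs joining distinct cuffs can be made mutually disjoint. An arc from $e$ to itself can be made disjoint from its own copies and from the arcs joining $e$ to other cuffs. Hence {\it Lemma \ref{lem:twist}\,(ii) applies, repeatedly, to any product of curves $t_{S,\epsilon}$ whose supports do not clash at any vertex.}

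\subsection{Decomposing a type}

A {\it chain} is a sequence of supports $S^1,\ldots,S^r$ with $S^a\preceq S^b$ for all $a<b$. It is increasing, so we may also regard it as a multiset.

Give a subset of $E_i$ the weight $0,2,0,1$ if it has $0,1,2,3$ elements, respectively. The weight of a multiset $\mathcal{M}$ of supports is the sum of the weights of all $S_i$ with $S\in\mathcal{M}$. Write $\mathcal{M}<\mathcal{M}'$ if $\mathcal{M}$ has smaller weight, or if the weights agree and the least support whose multiplicities differ occurs more often in $\mathcal{M}$. This linear order is preserved by adding the same multiset to both sides.

\begin{lem}\label{lem:chain}
Each $\mathbf{k}\in\mathbb{N}^E$ is the sum of exactly one chain. This chain is the least multiset of supports with sum $\mathbf{k}$.
\end{lem}

\begin{proof}
The multisets with sum $\mathbf{k}$ form a finite nonempty set. Let $\mathcal{M}$ be the least one.

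Suppose two members of $\mathcal{M}$ clash at $i$. Name the edges at $i$ by $1,2,3$. Up to renaming, one of the following replacements applies:
\begin{equation}\label{eq:moves}
\begin{aligned}
\{1\},\{2\}&\to\{1,2\},&\qquad \{1\},\{1,2,3\}&\to\{1,2\},\{1,3\},\\
\{1\},\{2,3\}&\to\{1,2,3\},& \{1,2,3\},\{1,2,3\}&\to\{1,2\},\{1,3\},\{2,3\}.
\end{aligned}
\end{equation}
Each preserves the sum and lowers the weight. Cut the two supports at $i$ into branches, one for each of their edges at $i$, and regroup the branches according to (\ref{eq:moves}). Branches through different edges share no other vertex, so the pieces at the other vertices are unchanged. This gives a smaller multiset, a contradiction.

Suppose next that members $S<S'$ both contain $\pi_i$, and that $S_i>S_i'$. Exchange their parts beyond $\pi_i$. This preserves the sum and the weight, and affects only vertices numbered at least $i$. It replaces $S$ by a support smaller than both $S$ and $S'$, again a contradiction. So $\mathcal{M}$ is a chain.

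For uniqueness, take any chain with sum $\mathbf{k}$. We first show that $\mathbf{k}$ determines the multiset of nonempty pieces $S_i$ at each vertex. This is clear if $\#E_i\le2$, so let $E_i=\{1,2,3\}$. If $\{1\}$ occurs, the only other possible pieces are $\{1,2\}$ and $\{1,3\}$. Then $k_1>k_2+k_3$, and all multiplicities are determined. If no singleton occurs, then $k_1,k_2,k_3$ satisfy the triangle inequalities. In this case $\{1,2,3\}$ occurs once or not at all according to the parity of $k_1+k_2+k_3$, and the multiplicities of the three pairs follow.

We now show by induction on $i$ that $\mathbf{k}$ determines the multiset of nonempty truncations $(S_1,\ldots,S_i)$. If $S_i$ is nonempty and does not contain $\pi_i$, then $S_1,\ldots,S_{i-1}$ are empty, by connectedness. The pieces $S_i$ containing $\pi_i$ must be matched with the truncations $(S_1,\ldots,S_{i-1})$ containing $\pi_i$. The definition of $\preceq$ forces this matching to be increasing, which determines it.
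\end{proof}

\subsection{Proof of Theorem \ref{thm:presentation} and Theorem \ref{thm:groebner}}

\begin{proof}[Proof of Theorem \ref{thm:presentation}]
Let $S^1,\ldots,S^r$ be the chain with sum $\mathbf{k}$. The standard monomials of type $\mathbf{k}$ are the ordered monomials in $\mathcal{P}$ times the words
$$t_{S^1,\epsilon^1}\cdots t_{S^r,\epsilon^r},\qquad\epsilon^b\subseteq S^b\setminus(S^1\cup\cdots\cup S^{b-1}).$$
The union $\epsilon$ of the $\epsilon^b$ runs once through the subsets of $\supp\mathbf{k}$. By Lemma \ref{lem:twist}\,(ii), the symbol of this word is a unit times $\theta^\epsilon\gamma$, for a pure $\gamma$ independent of $\epsilon$. By Lemma \ref{lem:twist}\,(i), the symbols of the standard monomials form a basis of $G$. This proves the first assertion.

It follows that no term of $\NF(\alpha\beta)$ has greater degree than $\alpha\beta$. The terms of equal degree are the expansion of the symbol of $\alpha\beta$.

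Let $A$ be the algebra presented by (\ref{eq:relations}), filtered by the degree of words. It maps onto $\mathcal{S}(\Sigma)$, so it suffices to show that the standard monomials span $\gr A$. In $\gr A$, any product of two generators has the same expansion as in $G$. Thus the members of $\mathcal{P}$ commute, and the following hold in $\gr A$.
\begin{enumerate}
\item[(1)] We have $t_{S,\epsilon}P\subseteq\sum_\eta Pt_{S,\eta}$, since the only chain with sum $S$ is $S$ itself.
\item[(2)] The product $t_{S,\epsilon}t_{S',\epsilon'}$ is a left $P$-combination of words whose supports form the chain with sum $S+S'$.
\item[(3)] If $S\preceq S'$, then by Lemma \ref{lem:twist}\,(ii) and (\ref{eq:twist}),
$$t_{S',\epsilon'}t_{S,\epsilon}\doteq t_{S,\epsilon}t_{S',\epsilon'}\in{\sum}_\eta P\,t_{S,\eta}\,t_{S',\epsilon'\setminus S}.$$
\end{enumerate}
By (1), we need only treat words $w=t_{S^1,\epsilon^1}\cdots t_{S^r,\epsilon^r}$. We use induction on the multiset of supports, its sum being fixed.

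Suppose that two supports in $w$ are related by $\preceq$ in neither direction. Choose such a pair at the least distance. By (3) we can make the two letters adjacent. Apply (2), and use (1) to move the coefficients in $P$ to the left. By Lemma \ref{lem:chain} the multiset of supports decreases.

Otherwise, (3) lets us reorder $w$ so that its supports form a chain. If $w$ is not yet standard, then $\epsilon^b\cap S^a\ne\emptyset$ for some $a<b$. Move the $a$-th letter next to the $b$-th and apply (3). Then move the coefficients in $P$ to the left, and return the displaced letter to position $a$. This shrinks $\epsilon^b$ and leaves the later letters unchanged. Lexicographic induction on $(\#\epsilon^r,\ldots,\#\epsilon^1)$ completes the proof.
\end{proof}

\begin{rmk}\label{rmk:algorithm}
To compute $\NF(\alpha\beta)$, resolve the crossings of $\alpha\beta$. Use (\ref{eq:twist}) to express each multicurve of top degree through symbols of standard monomials. Subtract the corresponding combination of standard monomials, and repeat. The degree drops in each round. Relations are lifted from a graded algebra in the same way in \cite[\S2.5]{KLY}.
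\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:groebner}]
First let $\chi(\Sigma)<0$. A {\it layer} is a nonempty chain without repetitions, regarded as a set $\mathcal{F}$. Let $\gamma_{\mathcal{F}}$ be the pure multicurve with $\prod_{S\in\mathcal{F}}t_S\doteq\gamma_{\mathcal{F}}$ in $G$. Let $\mathcal{H}$ consist of $\mathcal{P}$ and the multicurves
$$h_{\mathcal{F},\epsilon}=\theta^\epsilon\gamma_{\mathcal{F}},\qquad \epsilon\subseteq{\bigcup}_{S\in\mathcal{F}}S.$$
The {\it allowed pairs} are $cc'$ with $c\le c'$ in $\mathcal{P}$, all $c\,h_{\mathcal{F},\epsilon}$ with $c\in\mathcal{P}$, and
$$h_{\mathcal{F},\epsilon}\,h_{\mathcal{F}',\emptyset}\quad\text{with }\mathcal{F}'\subseteq\mathcal{F}\text{ and }S\preceq S\text{ for all }S\in\mathcal{F}'.$$
Call a word allowed if all its adjacent pairs are.

The sequences of layers $\mathcal{F}_1\supseteq\mathcal{F}_2\supseteq\cdots$ in allowed words correspond bijectively to chains: $\mathcal{F}_a$ is the set of supports of multiplicity at least $a$. Only the first layer carries a set $\epsilon$, which can be any subset of $\supp\mathbf{k}$, where $\mathbf{k}$ is the sum of the chain. By Lemmas \ref{lem:twist} and \ref{lem:chain}, the symbols of the allowed words form a basis of $G$. So the allowed words form a basis of $\mathcal{S}(\Sigma)$. For each pair $\alpha\beta$ that is not allowed, let $f_{\alpha\beta}$ be its expansion in this basis.

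Order the layers linearly so that those with more members come first. Order the subsets of $E$ linearly with $\emptyset$ first. Order the words in $\mathcal{P}$ by length and then lexicographically. Write a word in $\mathcal{H}$ as
$$v_0\,h_{\mathcal{F}_1,\epsilon_1}\,v_1\cdots h_{\mathcal{F}_r,\epsilon_r}\,v_r,$$
where the $v_a$ are words in $\mathcal{P}$. Compare such words successively by
\begin{enumerate}
\item[(i)] the degree;
\item[(ii)] the multiset $\mathcal{F}_1+\cdots+\mathcal{F}_r$;
\item[(iii)] the sequence $(\mathcal{F}_1,\ldots,\mathcal{F}_r)$, lexicographically;
\item[(iv)] the sequence $(v_r,\epsilon_r,v_{r-1},\ldots,\epsilon_1,v_0)$, lexicographically.
\end{enumerate}
Each comparison is preserved by multiplication on either side. There are finitely many sequences of layers in each degree, so this is a well-order.

Let $w$ be a word of $f_{\alpha\beta}$ with the same degree as $\alpha\beta$, and hence with the same type. If $\beta\in\mathcal{P}$, then $w<\alpha\beta$ by (iv). Otherwise $\alpha\beta=h_{\mathcal{F},\epsilon}h_{\mathcal{F}',\epsilon'}$. If $\mathcal{F}+\mathcal{F}'$ is not a chain, then $w<\alpha\beta$ by (ii). If it is a chain and $\mathcal{F}'\not\subseteq\mathcal{F}$, then the first layer of $w$ is $\mathcal{F}\cup\mathcal{F}'$, and (iii) applies. In the remaining case $\epsilon'\ne\emptyset$, and (iv) applies.

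Thus rewriting terminates, and the allowed words span the algebra defined by the relations $\alpha\beta=f_{\alpha\beta}$. They map to a basis of $\mathcal{S}(\Sigma)$, so these relations are defining.

For the sphere and the disk the algebra is $R$, and for the annulus it is a polynomial ring in one variable. For the torus, let $E=\mathcal{P}$ consist of one essential curve, treated as a loop. Lemma \ref{lem:twist} holds, the only support is $E$, and every repetition of it is a chain. The proof above then applies.
\end{proof}

\section{The skein algebra of $\Sigma_{g,n}$ for $n\ge1$}

\subsection{Cutting along arcs}

Let $F$ be an oriented surface with disjoint oriented boundary intervals, called {\it gates}. Consider tangle diagrams ending on the gates. A {\it returning arc} is an arc without crossings that cuts off a disk together with part of a single gate. Let $\mathcal{R}(F)$ be the module of these diagrams modulo the skein relations, with every diagram containing a returning arc set to zero. By the basis theorem for relative skein modules \cite{Pr99}, it is free on the {\it simple diagrams}: those without crossings, trivial loops or returning arcs.

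To multiply two diagrams, slide the endpoints of the first ahead of those of the second on each gate, and stack. Up to normalization this is Muller's algebra \cite{Mu16}. We need two standard properties.

First, a crossing next to a gate can be removed at the cost of a unit, because one of its smoothings creates a returning arc. So the product of two simple diagrams that can be made disjoint is a unit times their union. Likewise, the product of two crossing chords in a disk is a combination of the two smoothings with unit coefficients.

Second, take disjoint oriented properly embedded arcs that miss the gates, and filter $\mathcal{R}(F)$ by the number of intersections with them. Cut along these arcs, and regard their copies as new gates. By the bigon criterion, a simple diagram has a unique position without bigons, up to isotopy preserving the arcs. Bigons become returning arcs after cutting. Therefore $\gr\mathcal{R}(F)$ is the subalgebra of the algebra of the cut surface spanned by the {\it balanced} diagrams, those with equally many endpoints on the two copies of each arc.

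\subsection{The torus block}

Let $T=\bigoplus_jT_j$ be the algebra $\mathcal{R}$ of a block, where $T_j$ is spanned by the diagrams with $2j$ endpoints.

\begin{lem}\label{lem:block}
The block monomials form a basis of $T$.
\end{lem}

\begin{proof}
For the annular block they are the simple diagrams, up to units.

For the torus block, cut along the two glued intervals. Then $H=\gr T=\bigoplus_jH_j$ has as a basis the balanced noncrossing products of chords of a pentagon. The sides $[01],[12],[23],[34],[04]$ commute with all chords up to units, and hence so do $z$ and $Z$. Put
\begin{gather*}
z^*=[14][23],\qquad Z_1=[03][12][04],\qquad Z_2=[01][34][02],\\
W_1=[01]^2[23][34],\qquad W_2=[04]^2[12][23].
\end{gather*}
Smoothing the five crossing pairs of chords gives the first five identities below, and the last is immediate. In each of them a unit coefficient is omitted from every term:
\begin{equation}\label{eq:pentagon}
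\begin{aligned}
xy&=z+z^*,&\qquad xY&=Z+Z_1,&\qquad yX&=Z+Z_2,\\
z^*X&=xZ+W_1,& z^*Y&=yZ+W_2,& Z_1Z_2&=zXY.
\end{aligned}
\end{equation}
The first identity also holds for $yx$.

We claim that every basis element of $H$ is, up to a unit, a product of mutually noncrossing factors among $x,y,z,z^*,X,Y,Z,Z_1,Z_2,W_1,W_2$. Remove the first six as often as possible, and let $n_{ij}$ be the remaining multiplicity of $[ij]$. Balance means
\begin{align*}
n_{01}+n_{12}+n_{14}&=n_{03}+n_{23}+n_{34},\\
n_{04}+n_{34}+n_{14}&=n_{02}+n_{23}+n_{12}.
\end{align*}
If $n_{14}>0$, then $n_{23}=n_{02}=n_{03}=0$, and the sum of these equations gives a contradiction. So $n_{14}=0$. By the symmetry $1\leftrightarrow4$, $2\leftrightarrow3$ we may assume $n_{12}=0$. As $n_{01}n_{03}=n_{02}n_{04}=0$, what remains is $W_1^{n_{34}}Z^{n_{23}-n_{34}}$ or $W_1^{n_{23}}Z_2^{n_{34}-n_{23}}$. This proves the claim.

Modulo $z$ we have $xy\doteq z^*\doteq yx$. By induction on degree, the $x^ay^bz^l$ span $H_0$. The claim and (\ref{eq:pentagon}) give
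$$H_1=H_0X+H_0Y+H_0Z,\qquad H_j=(H_1)^j\quad(j\ge1).$$
Since $H_1H_0\subseteq H_1$, the left $H_0$-module $H_j$ is spanned by the words in $X,Y,Z$. These three commute up to units.

In $Z_1Z_2\doteq zXY$, express $Z_1$ through $xY$ and $Z$. Move $Y$ and $Z$ to the right of $Z_2$, which they do not cross, and then express $Z_2$ through $yX$ and $Z$. The coefficient of $Z^2$ is a unit, so
$$Z^2\in H_0XY+H_0ZX+H_0ZY.$$
Applying this at the left end of a word lowers the number of factors $Z$. Hence the block monomials span $H$.

Since $H$ is free over the domain $R$, it suffices to prove independence after the specialization $R\to\mathbb{F}_2$, $q^{\frac12}\mapsto1$. By the Pl\"ucker relations, the pentagon algebra then maps to a polynomial ring by
$$[0i]\mapsto\lambda_i,\qquad [ij]\mapsto\lambda_i\lambda_j(\mu_i+\mu_j)\qquad(1\le i,j\le4).$$
The images of $x,y,X,Y,Z$ are algebraically independent, and $XYz=(xY+Z)(yX+Z)$. So the image of (\ref{eq:block}) has degree $2l+\delta$ in $Z$. For fixed $l$ and $\delta$, the images are a common nonzero factor times distinct monomials in $x,y,X,Y$. They are therefore independent.
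\end{proof}

\subsection{Proof of Theorem \ref{thm:basis-1}}

For $1\le i<m$ choose disjoint arcs $w_i$ in $D$, with $w_i$ separating $e_1,\ldots,e_i$ from the other gates. Cut along all the $e_i$ and $w_i$. The pieces are the blocks and $m$ disks, the $i$-th disk having gates $w_{i-1},e_i,w_i$, with $w_0$ and $w_m$ absent.

Denote the numbers of endpoints on $e_i$ and $w_i$ by $2j_i$ and $2k_i$, with $k_0=k_m=0$. The $i$-th disk carries a simple diagram with these numbers if and only if $(k_{i-1},j_i,k_i)$ satisfies the triangle inequalities, and that diagram is unique. Call $(\mathbf{j},\mathbf{k})$ {\it admissible} if this holds for all $i$. In each disk a product of simple diagrams is a unit times a simple diagram. Consequently
\begin{equation}\label{eq:gr}
\gr\mathcal{S}(\Sigma_{g,n})=\bigoplus_{(\mathbf{j},\mathbf{k})\text{ admissible}}T^{(1)}_{j_1}\otimes\cdots\otimes T^{(m)}_{j_m},
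\end{equation}
where $T^{(i)}$ is the algebra of block $i$. The symbol of a normal monomial $u$ is a unit times $\bigotimes_ip_i(u)$, in the summand given by the numbers $j_i,k_i$ of the introduction.

By Lemma \ref{lem:block}, it remains to show that each admissible $(\mathbf{j},\mathbf{k})$ comes from exactly one sequence $U_1,U_2,\ldots$ satisfying (\ref{eq:normal}).

Say that $U$ {\it straddles} $i$ if $\min U<i<\max U$. Condition (\ref{eq:normal}) says exactly that the minima and the maxima are both nondecreasing, and that among the sets straddling $i$ only the first may contain $i$. Let $a_i$ and $b_i$ count the sets with minimum $i$ and with maximum $i$. Let $f_i$ and $d_i$ count the sets straddling $i$ that do and do not contain $i$. Then
$$(k_{i-1},j_i,k_i)=a_i(0,1,1)+b_i(1,1,0)+d_i(1,0,1)+f_i(1,1,1),\qquad f_i\le1.$$
An integer triple satisfying the triangle inequalities has exactly one such expression with coefficients in $\mathbb{N}$, where $f_i$ is the parity of its sum. The numbers $a_i,b_i,f_i$ determine the sequence, which gives uniqueness.

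Conversely, start from an admissible $(\mathbf{j},\mathbf{k})$. Form an increasing list of minima containing each $i$ exactly $a_i$ times, and a list of maxima containing it $b_i$ times. They have the same length, since $k_i-k_{i-1}=a_i-b_i$. Moreover
$$\#\{\text{minima}<i\}-\#\{\text{maxima}\le i\}=k_{i-1}-b_i=d_i+f_i\ge0.$$
So each minimum is less than the corresponding maximum, and exactly $d_i+f_i$ of these pairs straddle $i$. Adding $i$ to the first of them whenever $f_i=1$ gives the required sequence. \qed

\section{The skein algebra of $\Sigma_{g,0}$}

Let $F$ be a surface of positive genus with one boundary circle $c$ and one gate. Let $\partial$ be the arc that runs parallel to the part of $c$ outside the gate. Multiplying a simple diagram by $\partial$ adjoins a copy of $\partial$, up to a unit. Hence $\mathcal{R}(F)/\partial\mathcal{R}(F)$ is free on the simple diagrams with no boundary-parallel arc. On those with endpoints, rotating the endpoints one step around $c$ defines an action of $\Lambda=R[\theta_c^{\pm1}]$.

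For the torus block we need two bases of $\overline{T}=T/\partial T$, one over $R$ and one over $\Lambda$.

\begin{lem}\label{lem:full}
The block monomials that are not full form an $R$-basis of $\overline{T}$.
\end{lem}

\begin{proof}
We keep the notation of the proof of Lemma \ref{lem:block}. The arc $\partial$ is the union of the five sides of the pentagon, so its symbol is a unit times $zZ$. Thus $\gr\overline{T}=H/zZH$, and this module is free.

The monomials with $l\ge1$ and $\delta=1$ vanish in it. Also $z^*XY\doteq Z\cdot[14][03][02]$, so $zz^*XY$ vanishes. In $H_0$, both $z$ and $z^*$ commute with the generators up to units, and by (\ref{eq:pentagon}) the quotient by either of them is spanned by the $x^ay^b$. So $H_0/zz^*H_0$ is spanned by the $x^ay^bz^l$ with $l\le1$. It follows that the monomials that are not full span $H/zZH$.

Keeping $a$ and $b$ fixed, define a map on the exponents $(l,\delta,r,s)$ by
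$$(l,0,r,s)\mapsto(l+1,1,r,s),\qquad(l,1,r,s)\mapsto(l+2,0,r+1,s+1).$$
It is a bijection from all block monomials onto the full ones. Like multiplication by $zZ$, it adds two endpoints on each gate of the pentagon. So in each multidegree the number of monomials that are not full equals the rank of $H/zZH$. A spanning set of this size is a basis.
\end{proof}

\begin{lem}\label{lem:first}
The words in Theorem \ref{thm:basis-2}\,{\rm(a)} with $j$ arcs form a basis of $\overline{T}_j$ over $\Lambda$ if $j>0$, and a basis of $T_0$ over $R[c]$ if $j=0$.
\end{lem}

\begin{proof}
Filter $\overline{T}_j$ by the intersection number $k$ with the curve $x$. Each of $y,z,Y,Z$ meets $x$ once, and $X$ misses $x$. For given $j,k$ there is exactly one word $p=y^bX^rY^s$ with
$$br=0,\qquad r+s=j,\qquad b+s=k.$$
Its factors are disjoint, so $p$ is a unit times a simple diagram $\gamma$. No component of $\gamma$ is parallel to $x$ or to the boundary.

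For $k>0$, obtain $p'$ from $p$ by replacing one $Y$ by $Z$ if $j>0$, or one $y$ by $z$ if $j=0$, and ordering the letters as in (\ref{eq:block}). The words in (a) with the given $j,k$ are the $x^ap$ and, if $k>0$, the $x^ap'$. The arc $Z$ and the curve $z$ are smoothings of $xY$ and $xy$, so they are obtained from $Y$ and $y$ by a Dehn twist along $x$. The argument of Lemma \ref{lem:twist}\,(ii), in an annulus around $x$, gives $p'\doteq\theta_x^{\pm1}\gamma$ modulo lower terms.

Now apply the Dehn--Thurston theorem for surfaces with boundary \cite[\S1.2]{PH92}, in which $c$ also carries a twist parameter when arcs end on it. Write $\Lambda_j=\Lambda$ for $j>0$, and $\Lambda_0=R[c]$. The $k$-th graded piece is freely generated by $\gamma$ over $\Lambda_j[x]$ if $k=0$, and over $\Lambda_j[\theta_x^{\pm1}]$ if $k>0$. In the latter case $x$ acts by (\ref{eq:twist}), so $p$ and $p'$ form a basis over $\Lambda_j[x]$. The lemma follows.
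\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis-2}]
Cut $\Sigma_{g,1}$ along $e_1$ into the first block and a surface $F'$ of genus $g-1$ with one gate. Let $M=\mathcal{R}(F')=\bigoplus_jM_j$, let $\partial'$ be its boundary arc, and put $\overline{M}=M/\partial'M$. Gluing the two pieces along their whole boundaries gives $\Sigma_{g,0}$, with a separating curve $c$.

\medskip
{\it Step 1: cutting along $c$.} Filter $\mathcal{S}(\Sigma_{g,0})$ by half the intersection number with $c$. A multicurve meeting $c$ minimally in $2j>0$ points is a pair of simple diagrams without boundary-parallel arcs, one on each side, up to simultaneous rotation of the endpoints. A multicurve missing $c$ is a pair of multicurves, up to moving copies of $c$ from one side to the other. So the graded pieces are
\begin{equation}\label{eq:closed}
T_0\otimes_{R[c]}M_0\quad(j=0),\qquad\overline{T}_j\otimes_\Lambda\overline{M}_j\quad(j>0).
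\end{equation}

For a normal monomial $u$, let $u'\in M_{j_1}$ be the product of the pieces of its factors in $F'$. The symbol of $u$ in (\ref{eq:closed}) is $p_1(u)\otimes u'$. The element $u'$ depends only on $\mathbf{k}$ and $p_2(u),\ldots,p_g(u)$. When these are fixed, $p_1(u)$ runs through all block monomials with $j_1$ arcs. By Lemma \ref{lem:first}, it suffices to show that the $u'$ satisfying (b) form an $R$-basis of $\overline{M}$.

\medskip
{\it Step 2: the graded form of $\overline{M}$.} Cut $F'$ along $e_2,\ldots,e_g$ and $w_1,\ldots,w_{g-1}$. As in (\ref{eq:gr}),
$$\gr M=\bigoplus_{(\mathbf{j},\mathbf{k})\text{ admissible}}T_{j_2}\otimes\cdots\otimes T_{j_g},$$
and the symbol of $u'$ is a unit times $p_2(u)\otimes\cdots\otimes p_g(u)$.

The arc $\partial'$ meets each cutting arc twice, and meets each block in $\partial$. Adjoining it to a simple diagram creates no bigon. So $\gr\overline{M}$ is the quotient of $\gr M$ by the multiples of the symbol of $\partial'$. Multiplication by this symbol adds $1$ to each of $j_1,\ldots,j_g,k_1,\ldots,k_{g-1}$.

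Call an admissible $(\mathbf{j},\mathbf{k})$ {\it interior} if it stays admissible when $1$ is subtracted from each of these numbers. Equivalently, all $j_i$ are positive and the triangle inequalities are strict for $1<i<g$. The multiples of the symbol of $\partial'$ meet an interior summand in $\bigotimes_{i\ge2}\partial T_{j_i-1}$, and meet every other summand in zero.

\medskip
{\it Step 3: a basis in each summand.} Suppose that $u$ violates (b). Then the triangle inequalities are strict for $1<i<g$, and $j_i>0$ for $i\ge2$, since a full monomial contains an arc. Also $j_1=k_1>0$: this follows from $j_1=j_2$ if $g=2$, and from the strict inequalities at $i=2$ otherwise. So $(\mathbf{j},\mathbf{k})$ is interior. In a summand that is not interior, therefore, all the $u'$ satisfy (b), and their symbols form a basis by Lemma \ref{lem:block}.

In an interior summand, (b) says that $p_2(u),\ldots,p_g(u)$ are not all full. Let $\varphi$ be the projection of $T$ onto the span of the full monomials, along the other block monomials. By Lemma \ref{lem:full}, $\varphi$ maps $\partial T_{j-1}$ isomorphically onto $\varphi(T_j)$. Hence $\varphi^{\otimes(g-1)}$ maps $\bigotimes_{i\ge2}\partial T_{j_i-1}$ isomorphically onto $\bigotimes_{i\ge2}\varphi(T_{j_i})$. Its kernel is therefore a complement to $\bigotimes_{i\ge2}\partial T_{j_i-1}$ in the summand. This kernel has as a basis the tensors of block monomials that are not all full.

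Thus the symbols of the $u'$ satisfying (b) form a basis of $\gr\overline{M}$, as required.
\end{proof}

\begin{rmk}
The algebra $\mathcal{S}(\Sigma_{1,0})$ is the quotient of $T_0$ by $c=-q-q^{-1}$. By Lemma \ref{lem:first} it has the basis $x^ay^bz^\delta$. So Theorem \ref{thm:basis-2} also holds for $g=1$ if (b) is omitted.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ar} S. Arthamonov, {\it Classical limit of genus two DAHA}, arXiv:2309.01011.

\bibitem{BKL} W. Bloomquist, H. Karuo and T. L\^e, {\it Degenerations of skein algebras and quantum traces}, arXiv:2308.16702.

\bibitem{Bu99} D. Bullock, {\it A finite set of generators for the Kauffman bracket skein algebra}, Math. Z. 231 (1999).

\bibitem{BP00} D. Bullock and J. H. Przytycki, {\it Multiplicative structure of Kauffman bracket skein module quantizations}, Proc. Amer. Math. Soc. 128 (2000).

\bibitem{Ch24} H. Chen, {\it On the structure of Kauffman bracket skein algebra of a surface}, arXiv:2406.02299.

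\bibitem{Ch25} H. Chen, {\it Kauffman bracket skein algebra of the 4-holed disk}, 2025.

\bibitem{Ch26} H. Chen, {\it Presentations of skein algebras of genus 2}, arXiv:2609.05032.

\bibitem{CL} J. Cooke and A. Lacabanne, {\it Higher rank Askey--Wilson algebras as skein algebras}, arXiv:2205.04414.

\bibitem{CS21} J. Cooke and P. Samuelson, {\it On the genus two skein algebra}, J. London Math. Soc. 104 (2021).

\bibitem{FKL} C. Frohman, J. Kania-Bartoszynska and T. L\^e, {\it Unicity for representations of the Kauffman bracket skein algebra}, Invent. Math. 215 (2019).

\bibitem{KLY} L. Kim, T. L\^e and X. Yu, {\it Presentation of skein algebras}, arXiv:2612.42326.

\bibitem{Ki97} R. Kirby (ed.), {\it Problems in low-dimensional topology}, in: Geometric Topology, Amer. Math. Soc., 1997.

\bibitem{Ko} J. Korinman, {\it Finite presentations for stated skein algebras and lattice gauge field theory}, arXiv:2012.03237.

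\bibitem{Ma} C. Manon, {\it Coordinate rings for the moduli of $SL_2(\mathbb{C})$ quasi-parabolic principal bundles on a curve and toric fiber products}, arXiv:1105.2045.

\bibitem{Mu16} G. Muller, {\it Skein and cluster algebras of marked surfaces}, Quantum Topol. 7 (2016).

\bibitem{PH92} R. C. Penner and J. L. Harer, {\it Combinatorics of Train Tracks}, Ann. of Math. Stud. 125, Princeton Univ. Press, 1992.

\bibitem{Pr99} J. H. Przytycki, {\it Fundamentals of Kauffman bracket skein modules}, Kobe J. Math. 16 (1999).

\bibitem{PS00} J. H. Przytycki and A. S. Sikora, {\it On skein algebras and $Sl_2(\mathbb{C})$-character varieties}, Topology 39 (2000).

\bibitem{Su07} S. Sullivant, {\it Toric fiber products}, J. Algebra 316 (2007).

\end{thebibliography}

\end{document}
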